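\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\newcommand{\eps}{\varepsilon}
\newcommand{\ecc}{{\rm ecc}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Link Diameter and Radius in Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the link diameter and link radius of a polygon with holes and $n$ vertices can be computed in $n^{O(\log n)}$ time, and that the order of the exponent is optimal under the Exponential Time Hypothesis. In particular, the polynomial running times announced by Hagedoorn and Polishchuk cannot hold for bit complexity unless ${\rm FPT}={\rm W}[1]$. Unconditionally, the link distance function can have $n^{\Omega(\log n)}$ pieces.
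\end{abstract}

\section{Introduction}

A robot that moves cheaply along straight lines but turns slowly measures a route by its number of segments, or \emph{links}. The \emph{link distance} $d(s,t)$ between two points of a polygonal domain $P$ is the least number of links of a polygonal path from $s$ to $t$ in $P$. The \emph{eccentricity} of $s$ is $\ecc(s)=\max_{t\in P}d(s,t)$. The largest eccentricity is the \emph{link diameter} $D$, the smallest is the \emph{link radius}, and the points of smallest eccentricity form the \emph{link center}.

For a simple polygon with $n$ vertices, Suri~\cite{S90} computed the link diameter in $O(n\log n)$ time, and Djidjev et al.~\cite{DLS92} obtained the same bound for the link center. Arkin et al.~\cite{AMS95} gave a data structure of polynomial size for link distance queries between two points.

When $P$ has holes, Mitchell et al.~\cite{MRW92} compute the distance between two given points in nearly quadratic time, and Kostitsyna et al.~\cite{KLPS17} showed that the bends need only polynomially many bits. The diameter and radius have been more elusive. Arseneva et al.~\cite{A21} solved their rectilinear versions, and noted that no algorithm at all was known for unrestricted directions. In 2025, Hagedoorn and Polishchuk~\cite{HP25} announced polynomial-time algorithms for the diameter, radius and center, together with a structure for two-point queries.

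\paragraph{Results}
We determine the complexity of both problems up to a constant factor in the exponent. Running times count bit operations, and the vertices have rational coordinates of at most $L$ bits.

\begin{theorem}\label{thm:upper}
The link diameter $D$, the link radius, and a point of the link center of a polygonal domain can be computed in time $n^{O(\log (D+1))}L^{O(1)}\leq n^{O(\log n)}L^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Computing the link diameter and computing the link radius are ${\rm W}[1]$-hard with parameter $D$. Under the Exponential Time Hypothesis (ETH), neither can be done in time $(nL)^{o(\log n)}$, or in time $f(D)(nL)^{o(\log D)}$ for any computable $f$.
\end{theorem}

Theorem~\ref{thm:lower} conflicts with the polynomial bounds of~\cite{HP25}, read as bounds on bit complexity, unless ${\rm FPT}={\rm W}[1]$. We compare only with the results as announced there, and do not attempt to locate the discrepancy in their argument. Theorem~\ref{thm:lower} does not formally exclude a polynomial algorithm on a real RAM. The next theorem, however, depends on neither a hypothesis nor a model of computation.

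\begin{theorem}\label{thm:pieces}
For infinitely many $n$, there is a polygonal domain $P$ with $n$ vertices in which the eccentricity changes $n^{\Omega(\log n)}$ times along a single edge. Every partition of $P\times P$ into semialgebraic cells of bounded description complexity, with $d$ constant on each cell, has $n^{\Omega(\log n)}$ cells.
\end{theorem}

\paragraph{Related Results for Parametric Paths}
If the arc lengths of a graph are affine functions of a parameter, then the length of a shortest path has $n^{O(\log n)}$ breakpoints, by a halving argument of Gusfield~\cite{G80}. Carstensen~\cite{C83} proved a matching lower bound, which was refined by Mulmuley and Shah~\cite{MS01} and by Gajjar and Radhakrishnan~\cite{GR19}. Nikolova et al.~\cite{NKBM06} used these bounds for stochastic shortest paths. Our algorithm uses Gusfield's halving, and the idea of passing a sum of digits through recursive copies in Section~\ref{sec:networks} comes from~\cite{C83,MS01}. We need a version of that recursion whose optimal paths are tangent to one parabola. Following the frontier of the reachable region by composed projections is a standard technique~\cite{ABOSY89,AMS95,MRW92,S90}.

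\section{Preliminary Definitions}

A \emph{polygonal domain} $P$ is a compact connected region bounded by finitely many disjoint simple polygons. Points $p$ and $q$ \emph{see} each other if $pq\subset P$. A triangulation of $P$ has at most $2n$ triangles, so $D\leq 2n$.

A \emph{M\"obius map} is a nonconstant function $x\mapsto (ax+b)/(cx+d)$. A central projection between two lines is a M\"obius map, and two distinct M\"obius maps agree in at most two points.

We use the following known results. For first-order formulas over the reals with a fixed number of variables and fixed degree, one can eliminate quantifiers, decide truth, and find a satisfying point in time polynomial in the bit length~\cite{BPR06}. Deciding whether an $N$-vertex graph has a clique of size $m$ is ${\rm W}[1]$-hard with parameter $m$~\cite{DF95}, and under ETH it cannot be done in time $f(m)N^{o(m)}$~\cite{CHKX06}. Under ETH, $3$-colorability of $M$-vertex graphs cannot be decided in time $2^{o(M)}$~\cite{IPZ01}.

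\section{A Sequence of Relations $E_j$}
\label{sec:upper}

A \emph{chord} is a maximal segment in $P$, on a given line, that contains a vertex of $P$. It may be a single vertex. We first show that all links but the last can be placed on chords. We then describe which chords are $j$ steps apart.

\begin{proposition}\label{pp:normal}
For $k\geq 2$, we have $d(s,t)\leq k$ if and only if there are chords $C_1,\ldots,C_{k-1}$ such that $s\in C_1$, consecutive chords intersect, and $t$ sees a point of $C_{k-1}$.
\end{proposition}
\begin{proof}
Sufficiency is clear. Chords may be repeated, and some chord contains $s$, so we may assume $d(s,t)=k$. Let $R_i$ be the closed set of points at distance at most $i$ from $s$. Put $p_k=t$ and $p_0=s$. For $i=k-1,\ldots,1$, join $p_{i+1}\in R_{i+1}\setminus R_i$ to $R_i$ by a segment in $P$, and let $p_i$ be the first point of $R_i$ on it. Then $p_i$ is a limit of points of $P\setminus R_i$. Every point sees a neighborhood of itself in $P$, so $p_i\notin R_{i-1}$ and the construction can continue. If $p_{i-1}p_i$ contained no vertex for some $i<k$, then $p_{i-1}$ would see a neighborhood of $p_i$ in $P$, which is impossible. Hence the first $k-1$ links extend to chords.
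\end{proof}

\paragraph{Families and staircases}
At a vertex $v$, call a line \emph{critical} if it is vertical or contains another vertex. A \emph{family} at $v$ is either one critical line or a maximal open interval of slopes of noncritical lines. There are $O(n^2)$ families. Let $C_\A(\theta)$ be the chord through $v$ given by $\theta\in\A$. If $\A$ is an interval, this chord consists of $v$ and at most two \emph{arms} $vq(\theta)$. Here $q(\theta)$ moves in the relative interior of a fixed edge as a M\"obius function of $\theta$, and the open arm lies in the interior of $P$.

An \emph{oriented} family is a family with one of its two orders. For oriented $\A$ and $\B$, a set $E\subseteq\A\times\B$ is a \emph{staircase} if $(\theta,\psi)\in E$, $\theta'\geq\theta$ and $\psi'\leq\psi$ imply $(\theta',\psi')\in E$. We store it by cutting $\A$ into points and open intervals, called \emph{pieces}. Over each piece, $E$ is given by $\psi<f(\theta)$ or $\psi\leq f(\theta)$. The function $f$ is $\pm\infty$, or is a constant or M\"obius map with values in $\B$.

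\begin{proposition}\label{pp:basic}
For any families $\A$ and $\B$, the set $\{(\theta,\psi):C_\A(\theta)\cap C_\B(\psi)\neq\emptyset\}$ is a union of $O(1)$ staircases, for suitable orientations, each with $O(1)$ pieces.
\end{proposition}
\begin{proof}
The set is empty or full if both families are single lines or belong to the same vertex. By symmetry, let $\B$ be an interval at $w$, and let $\A$ be at $v\neq w$. If a chord of $\A$ contains $w$, then $\A$ is a single line and the set is full. So assume that none does.

Fix an arm $wr(\psi)$ of $\B$, ending on an edge $e$. Let $\sigma(\theta)$ be an arm of $\A$, or the whole chord if $\A$ is a single line. If $\sigma$ overlaps $e$, then it contains $e$ and the set is full. Otherwise, recall that the endpoints of $\sigma$ lie on $\partial P$ and that the line $vw$ is not in $\B$. Hence $\sigma(\theta)$ and $wr(\psi)$ are disjoint, or cross properly, or have the common endpoint $r(\psi)$. The first two conditions are open.

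If the third never occurs, the two segments meet always or never. Otherwise, let $q(\theta)$ be the endpoint of $\sigma$ on $e$. In the order along $e$, each of the sets $\{q<r\}$ and $\{q>r\}$ is connected, so on each of them the segments meet always or never. Starting from $q=r$, a small move of $r$ in one direction makes them cross. The pairs that meet therefore form the full set, $\{q\leq r\}$, or $\{q\geq r\}$. Each of these is a staircase, since $q$ and $r$ are monotone.
\end{proof}

\begin{proposition}\label{pp:operations}
Suppose that each of the staircases below has at most $p$ pieces.
\begin{itemize}\itemsep 0pt
\item[{\rm (1)}] If $E\subseteq\A\times\F$ and $E'\subseteq\F'\times\B$, where $\F$ and $\F'$ are orientations of one family, then their composition is a staircase in $\A\times\B$ with $O(p)$ pieces.
\item[{\rm (2)}] A union of $M$ staircases in $\A\times\B$ is a staircase with $O(M^2p)$ pieces.
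\end{itemize}
\end{proposition}
\begin{proof}
Both operations preserve the staircase property. For (1), suppose first that the orientations are opposite. Then $\{\psi:(\theta,\psi)\in E\}$ and $\{\psi:(\psi,\chi)\in E'\}$ are initial segments of $\F$, so they meet exactly when both are nonempty. The composition is thus a product set. If the orientations agree, the new boundary function is the composition of the old ones, with one-sided limits where an inequality is strict or a value is infinite. The boundary function of $E$ is nondecreasing, so every breakpoint of $E'$ splits at most one piece of $E$.

For (2), the boundary functions of any two staircases change their relative order $O(p)$ times.
\end{proof}

\paragraph{Recursive construction of $E_j$}
For oriented families $\A$ and $\B$, let $E_1(\A,\B)$ be the union of the staircases of Proposition~\ref{pp:basic} that have these orientations. For $j\geq2$, let $E_j(\A,\B)$ be the union of the compositions of $E_{\lfloor j/2\rfloor}(\A,\F)$ with $E_{\lceil j/2\rceil}(\F',\B)$, over all pairs $\F,\F'$ of orientations of a common family. By induction, two chords are joined by $j$ steps between intersecting chords exactly when their parameters lie in $E_j(\A,\B)$ for some orientations of their families.

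\begin{thmA}
The link diameter $D$, the link radius, and a point of the link center of a polygonal domain can be computed in time $n^{O(\log (D+1))}L^{O(1)}\leq n^{O(\log n)}L^{O(1)}$.
\end{thmA}
\begin{proof}
By Proposition~\ref{pp:operations}, each level of the recursion multiplies the number of pieces by $n^{O(1)}$. Hence $E_j$ has $n^{O(\log(j+1))}$ pieces. Every boundary function is a composition of at most $j$ maps from Proposition~\ref{pp:basic}, possibly evaluated at a constant from that proposition or at an end of a family. Every breakpoint is algebraic of degree at most two, and comes from equating two such functions and pulling back by a third. All numbers therefore have $(jL)^{O(1)}$ bits, and the operations take time polynomial in the size of their input.

For $k\geq3$, Proposition~\ref{pp:normal} says that $d(s,t)\leq k$ if and only if
\[
\exists\theta\,\exists\psi\,\exists q:\quad qt\subset P\ \wedge\ \bigvee_{\A,\B}\Big((\theta,\psi)\in E_{k-2}(\A,\B)\ \wedge\ s\in C_\A(\theta)\ \wedge\ q\in C_\B(\psi)\Big).
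\]
This formula has a fixed number of variables and fixed degree, and the cases $k\leq2$ can be written directly. For $k=1,2,\ldots$, we decide it under the prefixes $\forall s\in P\,\forall t\in P$ and $\exists s\in P\,\forall t\in P$. The first values of $k$ that succeed are the diameter and the radius, and a witness $s$ for the radius lies in the center.
\end{proof}

\section{A Sequence of Networks $G_\ell$}
\label{sec:networks}

A \emph{network} is a layered directed graph whose arcs lead from one layer to the next. The \emph{cost} of an arc is a polynomial in $x$ of degree at most two, and costs add along a path.

Fix $m\geq2$ and a graph $H$ on $\{1,\ldots,N\}$ with at least one edge. Let
\[
B=mN+1,\qquad Q=100B,\qquad q_\ell=Q^{-\ell},\qquad \Delta_\ell=q_\ell^2/16 .
\]
Given \emph{digit sets} $S_1,\ldots,S_m\subseteq\{1,\ldots,N\}$, let $Z_\ell=\{\sum_{i\leq\ell}r_iq_i: r_i\in S_i\}$, so that $Z_0=\{0\}$. We write $Z_\ell^*$ when all digits are allowed. Distinct points of $Z_\ell^*$ differ by more than $2q_\ell/3$.

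\paragraph{Recursive construction of $G_\ell$}
For $0\leq\ell\leq m$ and $|\mu|\leq Bq_{\ell+1}$, we define a network $G_\ell(\mu)$. The nodes of each layer are $0,\ldots,B$. The network $G_0(\mu)$ has two layers, with an arc $c\to c$ of cost $(x-\mu c)^2$ for each $c$.

For $\ell\geq1$, put $q=q_\ell$, $\alpha=2(\mu-q)$ and $\beta=2q$. Then $|\alpha|,|\beta|\leq3q\leq Bq$. The network $G_\ell(\mu)$ is the concatenation of
\[
G_{\ell-1}(\alpha),\quad \text{arcs } c\to c+r,\quad G_{\ell-1}(\beta),\quad G_{\ell-1}(\beta),\quad \text{arcs } c+r\to c,\quad G_{\ell-1}(\alpha),
\]
where $r\in S_\ell$ and $0\leq c\leq B-r$. The costs in the four copies are divided by $4$. An arc between $c$ and $c+r$, in either direction, costs $-(\alpha c-\beta(c+r))^2/8$. These choices give the identity
\begin{equation}\label{eq:star}\tag{$\star$}
\tfrac14(y-\alpha c)^2+\tfrac14\big(y-\beta(c+r)\big)^2-\tfrac18\big(\alpha c-\beta(c+r)\big)^2=\tfrac12(y-rq-\mu c)^2 .
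\end{equation}
The network has $O(4^\ell)$ layers. Along every path from the first layer to the last, the coefficients of $x^2$ sum to $1$.

\begin{lemma}\label{lem:network}
Consider paths in $G_\ell(\mu)$ from a node $c$ of the first layer to a node $c'$ of the last.
\begin{itemize}\itemsep 0pt
\item[{\rm (1)}] If $z\in Z_\ell$ and $c+\ell N\leq B$, then some path with $c'=c$ has cost $(x-z-\mu c)^2$.
\item[{\rm (2)}] If a path costs less than $\Delta_\ell$ at some real $x$, then $c'=c$ and its cost is the polynomial $(x-z-\mu c)^2$ for some $z\in Z_\ell$. In particular, no path ever has negative cost.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $\ell$; the case $\ell=0$ is immediate. For (1), write $z=z'+rq$ with $z'\in Z_{\ell-1}$. Use the paths for $z'$ in all four copies and the digit $r$ on both connecting arcs, and apply \eqref{eq:star} twice with $y=x-z'$.

For (2), the two connecting arcs together cost at least $-2(5Bq)^2/8\geq-7B^2q^2$, and the four subpaths have nonnegative costs. Since $\Delta_{\ell-1}/4-7B^2q^2>\Delta_\ell$, each subpath costs less than $\Delta_{\ell-1}$ at $x$ before scaling. By induction, each subpath ends at the same node number as it starts, and is associated with a point of $Z_{\ell-1}$. This point is within $q_{\ell-1}/4+3Bq<q_{\ell-1}/3$ of $x$. The four points are therefore equal, say to $z'$.

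Let $r$ and $r'$ be the digits on the connecting arcs, so that $c'=c+r-r'$. By \eqref{eq:star}, the cost of the path is
\[
\tfrac12(x-z'-rq-\mu c)^2+\tfrac12(x-z'-r'q-\mu c')^2 .
\]
The two expressions being squared differ by $(r-r')(q-\mu)$. If $r\neq r'$, this is at least $q/2$ in absolute value, and the cost is at least $q^2/16=\Delta_\ell$. Hence $r=r'$, and (2) holds with $z=z'+rq$.
\end{proof}

\paragraph{Testing for a clique}
From now on, every $G_\ell(\mu)$ is entered and left at node $1$. Call a point of $Z_m^*$ \emph{valid} if its $m$ digits form a clique of size $m$ in $H$. Put $\gamma=q_{m+1}^2/8$ and $\rho_\ell=(N+1)q_{\ell+1}$, and note that $\Delta_\ell\geq\rho_\ell^2+2\gamma$.

The \emph{cell} of $z\in Z_\ell^*$ at level $\ell$ is $[z-\rho_\ell,z+\rho_\ell]$. Let $J=[-\rho_0,\rho_0]\subseteq[-\frac1{100},\frac1{100}]$. The cells of one level are disjoint. For $\ell<m$, the cell of $z$ contains the $N$ cells of the points $z+rq_{\ell+1}$. Removing their interiors leaves $N+1$ \emph{gaps} $[z+\mu-h,z+\mu+h]$. The pairs $(\mu,h)$ do not depend on $z$, and $|\mu|,h\leq\rho_\ell$. Every point of $Z_m^*$ is at distance at least $q_{m+1}/2$ from every gap, since it lies that deep inside its cell at each level.

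The \emph{diameter network} joins the following in parallel.
\begin{itemize}\itemsep 0pt
\item For each $\ell<m$ and each pair $(\mu,h)$ of level $\ell$: the network $G_\ell(\mu)$ with all digits allowed, followed by an arc of cost $-h^2-\gamma$.
\item For each $i<j$ and all $a,b$ that are equal or nonadjacent in $H$: the network $G_m(0)$ with $S_i=\{a\}$, $S_j=\{b\}$ and the other digits free, followed by an arc of cost $-\rho_m^2-\gamma$.
\end{itemize}
The \emph{radius network} has one block for each $i<j$, joined in series, and a final arc of cost $-\gamma$. The block joins in parallel the networks $G_m(0)$ with $S_i=\{a\}$ and $S_j=\{b\}$, over all adjacent $a,b$. Its costs are divided by $\binom m2$.

We make the connections with paths of cost $0$, so that each network is layered, has one source and one sink, and has no parallel arcs. We delete the nodes that lie on no source--sink path. Both networks have depth $2^{\Theta(m)}$ and size $2^{O(m)}N^{O(1)}$.

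Define the \emph{weight} $w_e(x)$ of an arc as minus the affine part of its cost. A source--sink path $\pi$ of total weight $w_\pi(x)$ then costs $x^2-w_\pi(x)$. Let $W(x)=\max_\pi w_\pi(x)$.

\begin{corollary}\label{cor:networks}\mbox{}
\begin{itemize}\itemsep 0pt
\item[{\rm (1)}] In the diameter network, $W(x)\leq x^2-\gamma$ at every valid point $x$, and $W(x)\geq x^2+\gamma$ at every $x\in J$ outside the level-$m$ cells of valid points.
\item[{\rm (2)}] In the radius network, $W(x)\geq x^2+\gamma$ at every valid point $x$. If there is no valid point, then $W(x)\leq x^2-\gamma$ for all $x$.
\end{itemize}
\end{corollary}
\begin{proof}
(1) Let $x$ be valid. By Lemma~\ref{lem:network}(2), a path of the first kind costs at least $\min\{\Delta_\ell,(h+q_{m+1}/2)^2\}-h^2-\gamma\geq\gamma$. For a path of the second kind, $Z_m$ contains no valid point, so the cost is at least $\Delta_m-\rho_m^2-\gamma\geq\gamma$. A point of $J$ outside the cells of valid points lies in a gap or in the cell of an invalid point. There Lemma~\ref{lem:network}(1) gives a path of cost at most $-\gamma$.

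(2) At a valid point, every block has a path of cost $0$. Conversely, suppose that in every block the path costs less than $\Delta_m$ at $x$ before scaling. The associated points of $Z_m^*$ are within $q_m/4$ of $x$, so they coincide and are valid. If no point is valid, every path thus costs at least $\Delta_m/\binom m2-\gamma\geq\gamma$.
\end{proof}

\section{Counting Links in a Thickened Network}
\label{sec:domain}

We now turn either network into a domain. There will be two routes between a left room and a right room. As a point moves along a wall of the left room, one route improves and the other deteriorates. The first route computes $W(x)$, and the second computes $x^2$.

Let $\lambda\geq2$ be the depth of the network, and let $k=3\lambda$. Let $\Lambda$ be an upper bound on $k$, the size of the network, $1/\gamma$, and the absolute values of the coefficients of the weights. We can take $\log\Lambda$ polynomial in $m$ and $\log N$. For a large absolute constant $C$, put
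\[
\delta=\Lambda^{-C},\qquad\eta=\delta^3,\qquad\eps=\eta^4 .
\]
In geometric estimates, $O(\cdot)$ and $\Omega(\cdot)$ hide powers of $\Lambda$ whose exponents do not depend on $C$. For instance, a quantity that is $O(\delta)$ is much smaller than $\gamma$.

\paragraph{Wires and screens}
Add a path of $\lambda$ arcs of weight $0$ before the source, and another after the sink. The result is the \emph{lower wire}, with layers $0,\ldots,k$ and, say, $\nu$ nodes. Label the nodes of each even layer by $h_v=0,1,2,\ldots$ and those of each odd layer by $h_v=0,\nu,2\nu,\ldots$. The arcs $uv$ between two given layers then have distinct sums $h_u+h_v$.

In the $(X,Y)$-plane, a node $v$ of layer $i$ gets the line
\[
v(x)=\begin{cases}
(0,\,-6\eps-\eps x)& i=0,\\
(i,\ i(i-k)+\eta h_v)+\eps x\,(1,\,2i-k)& 0<i<k,\\
(k,\,-6\eps+\eps x)& i=k.
\end{cases}
\]
The part with $|x|\leq1$ is the \emph{screen} of $v$. Arcs into layer $i$ have slope $2i-1-k+O(\eta)$. Hence the slope of an inner screen lies between those of the incoming and outgoing arcs.

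\paragraph{Tunnels}
For an arc $e=uv$, define the affine map
\[
f_e(\xi)=\xi+\frac{\delta^2}{12}\,w_e(\xi/\delta).
\]
The \emph{pivot} $c_e$ is the intersection of the segments $u(1)v(f_e(1))$ and $u(-1)v(f_e(-1))$. The \emph{tunnel} $T_e$ is the pentagon with vertices $u(1),v(-1),v(1),c_e,u(-1)$. Its \emph{gate} is its vertical cross-section through $c_e$. Let $\varphi_e$ be the central projection from $c_e$, so that $u(x)$, $c_e$ and $v(\varphi_e(x))$ are collinear.

\begin{proposition}\label{pp:tunnel}
Let $e=uv$ be an arc into layer $i$.
\begin{itemize}\itemsep 0pt
\item[{\rm (1)}] The pivot has $X=i-\frac12+O(\delta)$, and $\varphi_e(x)=f_e(x)+O(\eta)$ for $|x|\leq1$.
\item[{\rm (2)}] For $|x|,|y|\leq1$, the segment $u(x)v(y)$ lies in $T_e$ if and only if $y\leq\varphi_e(x)$.
\item[{\rm (3)}] The pivot sees all of $T_e$. If $w_e=0$, so does $v(-1)$.
\end{itemize}
\end{proposition}
\begin{proof}
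Measure heights above the line $u(0)v(0)$. For $|x|,|y|\leq2$, the line $u(x)v(y)$ has height $\eps(\tau y-(1-\tau)x+O(\eta))$ at $X=i-1+\tau$. Write $f_e(x)=ax+b$, where $a=1+O(\delta)$ and $b=O(\delta^2)$. The pivot has $\tau=1/(1+a)+O(\eta)$ and height $\eps(\tau b+O(\eta))$, which gives (1).

The tunnel is the convex hull of the two screens, with a notch cut from above down to $c_e$. A segment between the screens avoids the notch exactly when it does not pass above $c_e$, which is (2). The pivot is the only reflex vertex. If $w_e=0$, then $T_e$ is the union of the triangles $u(-1)u(1)v(-1)$ and $u(1)v(1)v(-1)$. This proves (3).
\end{proof}

The \emph{upper wire} is a path of $k$ arcs of weight $0$. We construct its screens and tunnels in the same way, and then reflect them in the $X$-axis. For $1\leq i\leq\lambda$ and $2\lambda\leq i\leq k-1$, layer $i$ has one screen in each wire. The convex hull of these two screens is a \emph{rung}.

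\paragraph{Rooms}
Near the origin, use local coordinates $(U,V)=(20X,Y/\eps)$. The \emph{slit} is the segment from $(3,-3)$ to $(4,2)$. Define
\[
s(\xi)=(6-\sigma,\,3\sigma),\quad\text{where }\sigma=\frac{3\xi}{12+\xi},\qquad\text{and}\qquad g(\xi)=\frac{\xi}{1-\xi/24}.
\]
The \emph{left wall} is the segment $\{s(\xi):\xi\in\delta J\}$. The \emph{left room} is the union of two convex quadrilaterals. Its \emph{back} is the convex hull of the wall and the slit. Its \emph{front} is the convex hull of the slit and $\{0\}\times[-7,7]$, a segment that contains both screens of layer $0$.

Projecting the ends of the slit from $s(\xi)$ to the line $U=0$ gives $V=-6-12\sigma/(3-\sigma)$ and $V=6-8\sigma/(2-\sigma)$. So through the slit, $s(\xi)$ sees exactly the interval
\[
-6-\xi\leq V\leq 6-g(\xi)
\]
of this line, which we call its \emph{beam}. The \emph{right room} is built in the same way with $|\xi|\leq\delta$, and is then reflected in the line $X=k/2$. We denote its wall points by $t(\xi)$.

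Every point $p$ of a room sees the whole beam of some wall point. In the front this follows from convexity. In the back, $p$ lies in the triangle spanned by the slit and some wall point. The larger triangle spanned by that wall point and its beam contains $p$ and lies in the room.

\paragraph{The domain}
Let $P$ be the union of all tunnels, rungs and rooms. Its \emph{skeleton} consists of the segments to which the tunnels and rungs shrink as $\eps\to0$, together with $[0,\frac25]\times\{0\}$ and $[k-\frac25,k]\times\{0\}$. We count the two slits as gates of these last two segments. The construction has the following properties.
\begin{enumerate}\itemsep 0pt
\item[{\bf (i)}] Every point of $P$ is within $O(\eps)$ of the skeleton.
\item[{\bf (ii)}] Two skeleton segments either are at distance $\Omega(\eta)$ or meet at an angle $\Omega(\eta)$.
\item[{\bf (iii)}] Each gate is at distance $\Omega(\eta)$ from all skeleton segments except its own.
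\end{enumerate}
For (ii), two arcs of one wire into the same layer differ in height at both ends by integer multiples of $\eta$, not both zero. For (iii), their heights at $X=i-\frac12$ differ by at least $\eta/2$, and their slopes differ by $O(\eta)$.

Near an inner node or a crossing of the skeleton, the pieces of $P$ are convex and have a common interior point. In layers $0$ and $k$, the two tunnels leave the room separately. So the boundary has no pinch points, and $P$ is a polygonal domain. It has $n=2^{O(m)}N^{O(1)}$ vertices, and $L$ is polynomial in $m$ and $\log N$.

We first show that only pairs of points in opposite rooms can be far apart.

\begin{proposition}\label{pp:other}
If $p$ lies in a tunnel or a rung, then $\ecc(p)\leq k+2$. Two points in the same room are at distance at most $2$.
\end{proposition}
\begin{proof}
All points of a room see the local origin, which proves the second claim.

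The \emph{hub} of a node $v$ in layer $i$ is $v(\frac12-\frac{i}{4k})$. Since $\varphi_e(x)=x+O(\delta)$, the hubs at the ends of an arc see each other, as do those at the ends of a rung. Regard arcs and rungs as the edges of a graph on the hubs. By Proposition~\ref{pp:tunnel}(3), every point of a tunnel or rung is within two links of both ends of its edge.

The hubs of layer $k$ lie in every beam of the right room. As $p$ reaches a hub in a layer $i\geq1$ with two links, it reaches every point of the right room with $2+(k-i)+1\leq k+2$ links. For the left room, argue in the same way with the points $v(-\frac14-\frac{i}{4k})$.

Now let $p'$ also lie in a tunnel or rung. Suppose that the edge of $p$ has its right end in layer $i$, the edge of $p'$ has its left end in layer $j$, and some layer in $[i,j]$ has a rung. Then $d(p,p')\leq(j-i+1)+4$. This is at most $k+2$ unless $i=1$ and $j=k-1$. In that case $p$ sees a point of a screen in layer $1$, by Proposition~\ref{pp:tunnel}(3). It then reaches either hub of layer $1$ with two links, which saves one link.

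If no layer with a rung separates the two edges in this way, in either order, then both are within $\lambda-1$ steps of a common rung. Hence $d(p,p')\leq(2\lambda-1)+4\leq k+2$.
\end{proof}

\begin{proposition}\label{pp:thin}
Every segment $\sigma\subset P$ lies within $O(\eta^2)$ of a single skeleton segment.
\end{proposition}
\begin{proof}
We may assume that $\sigma$ has length at least $\eta^2$. By (i), a part of $\sigma$ of length $\Omega(\eta^2)$ is within $O(\eps)$ of one skeleton segment $e$. So the angle between $\sigma$ and $e$ is $O(\eps/\eta^2)=O(\eta^2)$, and $\sigma$ stays within $O(\eta^2)$ of the line of $e$. Suppose that $\sigma$ extends more than $2\eta^2$ beyond an end of $e$. Apply the same argument to the part between $\eta^2$ and $2\eta^2$ beyond that end. It yields another skeleton segment whose distance from $e$ and angle with $e$ are both $O(\eta^2)$, contrary to (ii).
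\end{proof}

\begin{lemma}\label{lem:walls}
Let $x\in J$.
\begin{itemize}\itemsep 0pt
\item[{\rm (1)}] If $W(x)\geq x^2+\gamma$, then any point that sees the whole beam of $s(\delta x)$ is within $k+2$ links of every point of the right room.
\item[{\rm (2)}] If $W(x)\leq x^2-\gamma$, then there is a point $t$ on the right wall such that $d(s,t)>k+2$ for every $s$ in the back of the left room within local distance $\delta^3$ of $s(\delta x)$.
\end{itemize}
\end{lemma}
\begin{proof}
For a path $\pi$ through the lower wire, let $\varphi_\pi$ be the composition of its maps $\varphi_e$. Let $\varphi_0$ be the composition along the upper wire. By Proposition~\ref{pp:tunnel}(1) and induction along the path,
\[
\varphi_\pi(\delta x)=\delta x+\frac{\delta^2}{12}\,w_\pi(x)+O(\delta^3),\qquad \varphi_0(\xi)=\xi+O(\delta^3)\quad(|\xi|\leq2\delta).
\]
The beam of $s(\delta x)$ contains the parameters up to $\delta x$ on the first lower screen, and up to $-g(\delta x)$ on the first upper screen. For $|y|\leq1$, the beam of $t(-\delta y)$ contains the parameters from $\delta y$ upward on the last lower screen, and from $g(-\delta y)$ upward on the last upper screen. Consider the conditions
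\begin{equation}\label{eq:cond}\tag{$\star\star$}
\max_\pi\varphi_\pi(\delta x)\geq\delta y\qquad\text{or}\qquad\varphi_0(-g(\delta x))\geq g(-\delta y).
\end{equation}
Since $g(\xi)=\xi+\xi^2/24+O(|\xi|^3)$, they are equivalent to $y\leq y_1$ and $y\geq y_2$, respectively, where
\[
y_1=x+\frac{\delta}{12}W(x)+O(\delta^2),\qquad y_2=x+\frac{\delta}{12}x^2+O(\delta^2).
\]

(1) Here $y_1>y_2$, so \eqref{eq:cond} holds for every $y$. Start at the appropriate end of the left beam, and go from screen to screen through the pivots of the successful path. After $k$ links we are in the beam of $t(-\delta y)$. Every point of the right room sees the whole of one such beam, so $k+2$ links suffice.

(2) Let $y=x+\frac{\delta}{12}(x^2-\gamma/2)$ and $t=t(-\delta y)$. Both conditions in \eqref{eq:cond} fail by a margin of $\Omega(\delta^2)$. Replacing $s(\delta x)$ by $s$ moves the ends of the beam by only $O(\delta^3)$ in local coordinates. It is therefore enough to show that a path from $s$ to $t$ with at most $k+2$ links implies \eqref{eq:cond} for the beam of $s$.

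Such a path crosses, in this order, the left slit, the gate of an arc $e_i$ into each layer $i=1,\ldots,k$, and the right slit. By (iii) and Proposition~\ref{pp:thin}, no link meets two gates. So the path has exactly $k+2$ links. Number them $0,\ldots,k+1$; link $i$ then crosses the gate of $e_i$ and stays within $O(\eta^2)$ of $e_i$. Consecutive links meet, so $e_1,\ldots,e_k$ is a path in one wire, and every bend is within $O(\eta^2)$ of the corresponding node. We treat the lower wire; the upper one is its mirror image.

Let the line of link $i$ meet the screen lines at the tail and head of $e_i$ at parameters $x_i$ and $x_i'$. The link does not pass above the pivot, so $x_i'\leq\varphi_{e_i}(x_i)$. All these points are within $O(\eta^2)$ of the nodes. The map $\varphi_{e_i}$ is increasing throughout this range, because its pole, if any, is at distance $\Omega(1)$ from the node.

Near an inner node, $P$ lies on or above the screen line, and so does the bend between links $i$ and $i+1$. Link $i$ has smaller slope than the screen, so the bend is not to the right of the point with parameter $x_i'$. Link $i+1$ has larger slope, so the bend is not to the left of the point with parameter $x_{i+1}$. Hence $x_{i+1}\leq x_i'$.

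Link $0$ is nearly horizontal, and its line meets $X=0$ in the beam of $s$. Link $1$ descends steeply and meets link $0$ at some $X\geq0$. Thus its line meets $X=0$ no lower than the beam's lower end, which means $x_1\leq\delta x+O(\delta^3)$. Symmetrically, $x_k'\geq\delta y$. Chaining these inequalities gives the first condition in \eqref{eq:cond}, up to $O(\delta^3)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:diameter}
The domain built from the diameter network has $D>k+2$ if and only if $H$ has a clique of size $m$.
\end{corollary}
\begin{proof}
If there is a valid point, use Corollary~\ref{cor:networks}(1) and Lemma~\ref{lem:walls}(2). Otherwise $W(x)\geq x^2+\gamma$ throughout $J$. Every point of the left room sees the beam of some $s(\delta x)$, so Lemma~\ref{lem:walls}(1) and Proposition~\ref{pp:other} give $D\leq k+2$.
\end{proof}

We can now prove Theorem~\ref{thm:pieces}.

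\begin{thmC}
For infinitely many $n$, there is a polygonal domain $P$ with $n$ vertices in which the eccentricity changes $n^{\Omega(\log n)}$ times along a single edge. Every partition of $P\times P$ into semialgebraic cells of bounded description complexity, with $d$ constant on each cell, has $n^{\Omega(\log n)}$ cells.
\end{thmC}
\begin{proof}
Use the diameter network for the complete graph on $N=2^m$ vertices. Then $n=2^{O(m)}$, and there are at least $(N/2)^m=n^{\Omega(\log n)}$ valid points. We have $\ecc(s(\delta x))>k+2$ at each valid $x$, and $\ecc(s(\delta x))\leq k+2$ between their disjoint cells. This proves the first claim for the left wall.

For the second, take the cells of the partition on which $d>k+2$, restrict $s$ to the left wall, and project to $s$. Each cell yields a bounded number of intervals, and their union has $n^{\Omega(\log n)}$ components.
\end{proof}

\section{Forcing the Center onto a Wall}
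\label{sec:radius}

Build $P$ from the radius network, and let $K=k+2$. We attach a \emph{tail} that forces any point of eccentricity at most $K$ to be close to the left wall. We work in local coordinates, where the wall lies on the line $U+V/3=6$.

Let $p_K=s(-\delta\rho_0)$ be the lower end of the wall, and let
\[
p_{K-1-j}=\big(7+j/K,\ -3+(j\bmod2)\big),\qquad j=0,\ldots,K-1 .
\]
Then $p_0\ldots p_K$ is a simple path that turns at every inner vertex, and its last edge continues the wall. The tail is the Minkowski sum of this path with the square $[-\delta^4,\delta^4]^2$. Let $P'$ be the union of $P$ and the tail. Properties (i)--(iii) still hold, and the back of the room and the tail can be left only through the slit. So Lemma~\ref{lem:walls} holds in $P'$ with the same proof.

\begin{proposition}\label{pp:radius}
The link radius of $P'$ is at most $K$ if and only if $H$ has a clique of size $m$.
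\end{proposition}
\begin{proof}
Let $x$ be valid. By Corollary~\ref{cor:networks}(2), Lemma~\ref{lem:walls}(1) and Proposition~\ref{pp:other}, the point $s(\delta x)$ reaches all of $P$ with $K$ links. It also sees $p_{K-1}$, and every point of the tail sees one of $p_1,\ldots,p_{K-1}$. So it reaches the whole tail with $K$ links.

Now suppose that no point is valid, so that Lemma~\ref{lem:walls}(2) applies to every $x\in J$. Suppose also that $\ecc(s)\leq K$. If $s$ is in the tail, then every path from $s$ to the right wall passes through the back of the room within $O(\delta^4)$ of $p_K$. This contradicts Lemma~\ref{lem:walls}(2) for $x=-\rho_0$.

So $s$ is outside the tail. A path from $p_0$ to $s$ crosses the middle of each of the $K$ thickened edges. As in Proposition~\ref{pp:thin}, no link crosses two of them. Since $d(p_0,s)\leq K$, the last link starts within $O(\delta^4)$ of $p_{K-1}$ and passes within $O(\delta^4)$ of the midpoint of $p_{K-1}p_K$. It therefore follows the line of the wall, and ends in the back of the room within $O(\delta^4)$ of the wall. This again contradicts Lemma~\ref{lem:walls}(2).
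\end{proof}

\begin{thmB}
Computing the link diameter and computing the link radius are ${\rm W}[1]$-hard with parameter $D$. Under ETH, neither can be done in time $(nL)^{o(\log n)}$, or in time $f(D)(nL)^{o(\log D)}$ for any computable $f$.
\end{thmB}
\begin{proof}
Corollary~\ref{cor:diameter} and Proposition~\ref{pp:radius} reduce the clique problem to the two problems in time $2^{O(m)}N^{O(1)}$. By Proposition~\ref{pp:other}, both domains have $D=O(k)=2^{O(m)}$, with absolute constants. This proves ${\rm W}[1]$-hardness. An algorithm with running time $f(D)(nL)^{o(\log D)}$ would find cliques in time $f'(m)N^{o(m)}$ for some computable $f'$, contrary to ETH.

Finally, take an instance of $3$-coloring with $M$ vertices, and split them into $m=\lceil\sqrt M\rceil$ groups of size at most $m$. Let the vertices of $H$ be the proper colorings of the individual groups, and join compatible colorings of different groups. Then $N\leq m3^m$, and $H$ has a clique of size $m$ exactly when the instance is $3$-colorable. Here $nL=2^{O(\sqrt M)}$, so running time $(nL)^{o(\log n)}$ would be $2^{o(M)}$, again contrary to ETH.
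\end{proof}

\section{Conclusion}

Under ETH, computing the link diameter or the link radius of a polygon with holes takes $n^{\Theta(\log n)}$ time, for coordinates of polynomial length. The superpolynomial behavior comes from competing routes around the holes: the best route can change $n^{\Omega(\log n)}$ times as one endpoint slides along an edge. We close with three questions.

\begin{itemize}\itemsep 0pt
\item Our domains have many holes. Can the diameter of a domain with $h\geq2$ holes be computed in time $h^{O(\log h)}(nL)^{O(1)}$?
\item Our construction relies on high precision. Do the problems remain hard when the coordinates are integers with $O(\log n)$ bits?
\item How fast can two-point queries be answered with polynomial space? Theorem~\ref{thm:pieces} rules out storing the whole distance function as a subdivision into simple cells, but not structures that combine several partial answers at query time.
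\end{itemize}

\end{document}
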